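\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\tb}{\widetilde\beta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the functional CLT for Gaussian excursions]
{A short proof of the functional central limit theorem for topological
functionals of Gaussian excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

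\begin{document}

\begin{abstract}
Hirsch and Lachi\`eze-Rey proved a functional central limit theorem, indexed by
the level, for the Betti numbers of the excursion sets of a smooth Gaussian
field in a growing box. We give a short proof, for the same class of topological
functionals and the same subcritical and supercritical levels. One elementary
estimate on near-critical points controls both a change of level and a
resampling of the distant noise. Rosenthal's inequality and dyadic chaining then
give the theorem. We also obtain the multi-level CLT, the positivity of the
limiting variance and the continuity of the limiting process.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The excursion sets of a smooth stationary Gaussian field are a standard model of
a random spatial pattern \cite{AT,AW}. Topological data analysis describes such
a pattern by its Betti numbers and follows them as the level varies. A
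statistical test based on the resulting curve needs a limit theorem for the
whole curve.

At a fixed level, Estrade and Le\'on \cite{EL} proved a central limit theorem
(CLT) for the Euler characteristic by chaos expansion. Beliaev, McAuley and
Muirhead \cite{BMM} treated the number of components by a martingale method,
which McAuley \cite{McA1} extended to functionals of the unbounded component.
McAuley \cite{McA2} has since used quasi-association to prove fixed-level CLTs
under much weaker assumptions. These cover functionals to which each component
makes a bounded contribution, a condition that excludes the higher Betti
numbers. The functional CLT (FCLT) is due to Hirsch and Lachi\`eze-Rey
\cite{HL}, and we know of no other proof of it.

The proof in \cite{HL} attaches each component to one of its critical points.
These points must then be followed as the field is perturbed, which calls for
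estimates on degenerate Hessians and on pairs of nearby critical points. The
finite-dimensional limits come from a martingale CLT. Tightness comes from a
decomposition into monotone parts, the Kac--Rice formula, a variance bound and a
fourth-cumulant bound. Our proof uses none of these, and has three steps.
\begin{enumerate}
\item We attach each component to the first lattice cube that it meets. An
explicit flow, which preserves the cubes, shows that a small perturbation can
change the contribution of a cube only if there is a near-critical point close
by.
\item A union bound over a net shows that such points are rare. Hence the
contribution of a cube is H\"older continuous in the level, in $L^2$, and
depends little on the distant noise.
\item One moment inequality turns these two facts into both the multivariate CLT
and a chaining bound. In a window of volume $n$ we chain down to mesh $n^{-3}$.
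Between two consecutive levels of this grid the topology changes in only one
place, so no monotonicity is needed.
\end{enumerate}
The only non-classical input to the FCLT is the finiteness of the moments of the
number of critical points \cite{GS}, on which \cite{HL} also relies.

Several ideas are borrowed. Resampling the noise and testing stability cube by
cube come from \cite{BMM,HL}, and \cite{HL} also treats long and short intervals
of levels separately. Lemma~\ref{lem:small} is a quantitative Bulinskaya lemma
in the spirit of Nazarov and Sodin \cite[Lemma 7]{NS}. Lemma~\ref{lem:flow} is a
case of Thom's isotopy lemma, used in a similar form in \cite{BMM,HL}; we prove
it by Moser's path method. The passage from supercritical to subcritical levels
by symmetry appears in \cite[Proposition 3.4]{McA1}. The finite-range
approximation behind Lemma~\ref{lem:mom} is classical, see \cite{EVW,Gir}. The
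positivity of the variance, which the FCLT does not need, adapts the level-shift
argument of \cite{BMM}.

Section~\ref{sec:res} states the results. Section~\ref{sec:gauss} contains the
Gaussian estimates and Section~\ref{sec:topo} the topological ones. We prove the
multivariate CLT in Section~\ref{sec:clt} and the FCLT in
Section~\ref{sec:fclt}.

\section{Results}
\label{sec:res}

Let $\W$ be a Gaussian white noise on $\R^d$, $d\ge1$. Distances and diameters
refer to the maximum norm $|\cdot|$. For $i\in\Z^d$ and an integer $r\ge1$, put
$Q_i=i+[0,1]^d$ and $B(i,r)=i+[-r,r]^d$. We write $\|\cdot\|_p$ for the norm of
$L^p(\PP)$, and $\|f\|_A=\sup_A\max(|f|,|\nabla f|)$ for a function $f$ and a
set $A\subseteq\R^d$.

\begin{assumption}[Decay and regularity]
\label{ass:field}
The field is $F=q\star\W$, where $q\in\CC^2(\R^d)$ is not identically zero and
$|\partial^\alpha q(x)|\le c(1+|x|)^{-\eta}$ for all multi-indices $\alpha$ of
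order at most $2$ and some $\eta\ge50d$. The sample paths of $F$ are a.s.\ of
class $\CC^{41}$.
\end{assumption}

The numbers $50$ and $41$ are chosen for convenience. Let $C_u$ be the connected
component of the origin in $\{F\ge u\}$, possibly empty. Call $u$
\emph{subcritical} if for every $a>0$ there is $c_a<\infty$ with
\begin{equation}
\label{eq:sub}
\PP(\diam C_u\ge r)\le c_ar^{-a},\qquad r\ge1.
\end{equation}
Let $u_*$ be the infimum of the subcritical levels.

\begin{assumption}[Percolation]
\label{ass:perco}
The interval $I$ satisfies either $I\subseteq(u_*,\infty)$, or $d\ge2$ and
$I\subseteq(-\infty,-u_*)$.
\end{assumption}

\subsection{Topological functionals}

A \emph{regular domain} is a compact connected component $C$ of a set
$\{f\ge u\}$, where $f$ is as smooth as $F$, has no critical point on
$\partial C$, and has only non-degenerate critical points in $C$. An
\emph{isotopy} is a continuous family $(\gamma_t)_{t\in[0,1]}$ of homeomorphisms
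of $\R^d$ with $\gamma_0=\mathrm{id}$.

\begin{definition}
\label{def:beta}
A \emph{topological functional} is a real function $\beta$ on regular domains
with the following properties.
\begin{itemize}
\item If $C'=\gamma_1(C)$ for some isotopy $\gamma$, then $\beta(C')=\beta(C)$.
\item There is $\kappa<\infty$ such that
$|\beta(C)|\le\kappa\,\#\{x\in C:\nabla f(x)=0\}$ for every representation of
$C$ as above.
\end{itemize}
\end{definition}

The Betti numbers are examples, by the Morse inequalities \cite[\S5]{Mil}. When
summed over components, these are the topologically additive functionals of
\cite{HL}. That paper only uses representations in which $C$ is all of
$\{f\ge u\}$ and $f$ is Morse with distinct critical values. This makes no
difference, since one can modify $f$ away from $C$ and add small constants to it
near its critical points.

Let $W_n$ be closed axis-parallel boxes of bounded aspect ratio with
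$\Vol(W_n)\sim n$. Set
\[
\beta_n(u)=\sum_C\beta(C),\qquad
\tb_n(u)=n^{-1/2}\big(\beta_n(u)-\E\beta_n(u)\big),
\]
where $C$ ranges over the components of $\{F\ge u\}$ contained in the interior
of $W_n$. Outside a finite random set of levels, $\beta_n$ is well defined and
locally constant (Section~\ref{ss:perturb}). We extend it to all levels by
right-continuity.

\subsection{Multi-level CLT and positivity of the variance}

\begin{theorem}[Multivariate CLT]
\label{thm:clt}
Let Assumptions~\ref{ass:field} and~\ref{ass:perco} hold, and let
$u_1,\dots,u_K\in I$. Then
\[
\big(\tb_n(u_l)\big)_{l\le K}\Rightarrow\mathcal N(0,\Sigma),\qquad
\Sigma_{ll'}=\lim_{n\to\infty}\Cov\big(\tb_n(u_l),\tb_n(u_{l'})\big).
\]
The limit $\mu(u)=\lim_nn^{-1}\E\beta_n(u)$ exists for $u\in I$. If $\int q\ne0$
and $\mu(u_l)\ne0$, then $\Sigma_{ll}>0$.
\end{theorem}

\subsection{Functional central limit theorem}

\begin{theorem}[FCLT]
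\label{thm:fclt}
Let Assumptions~\ref{ass:field} and~\ref{ass:perco} hold. Then
$\tb_n\Rightarrow Z$ in the Skorokhod topology, where $Z$ is a centred Gaussian
process on $I$ with continuous paths.
\end{theorem}

If $I$ is not compact, this means as usual convergence on every compact
subinterval.

\subsection{Discussion of the assumptions}

Our setting contains that of \cite{HL}. There $\eta>255d^2$, the kernel $q$ is
of class $\CC^{l_0+2}$ with $l_0>2^{13}$, and the sample paths are of class
$\CC^{l_0+1}$. The smoothness of the paths is presented in \cite{HL} as a
consequence of that of $q$, and serves, as it does here, to apply \cite{GS}.
Deducing it requires some integrability of the higher derivatives of $q$, so we
list it explicitly.

In \cite{HL} the interval $I$ lies in $(u_c^s,\infty)\cup(-\infty,-u_c^s)$. The
threshold $u_c^s\ge0$ is defined by requiring \eqref{eq:sub} at the levels
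$u>u_c^s$, together with a similar bound at the levels $-u$. The first
requirement gives $u_*\le u_c^s$, and for $d\ge2$ we do not need the second. For
$d=1$, where all components are bounded, the second requirement gives
$u_*=-\infty$ as soon as $u_c^s<\infty$. So Assumption~\ref{ass:perco} holds in
every case. See \cite[Section 2.4]{HL} for what is known about the threshold.

\section{Properties of Gaussian fields}
\label{sec:gauss}

From now on we may assume that $I$ is compact. By Assumption~\ref{ass:perco} we
can fix a subcritical level $u'$ and $u''>u'$ such that $I$ lies in the interior
of a half-line
\[
H=[u'',\infty)\qquad\text{or, if $d\ge2$,}\qquad H=(-\infty,-u''].
\]
A \emph{window} $W$ is a closed axis-parallel box or $\R^d$ itself. Constants
$c$ may change from line to line. They do not depend on $n$, on the window, on
lattice sites or on levels in $H$.

\subsection{Non-degeneracy and critical points}

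For a non-zero real polynomial $P$ of degree at most $40$, the variance of
$P(\partial)F(x)$ is a positive multiple of
$\int|P(\mathrm i\xi)|^2|\hat q(\xi)|^2d\xi$. This is positive, since $\hat q$
is continuous and not identically zero. So the derivatives of $F$ of order at
most $40$ at a point form a non-degenerate Gaussian vector.

A $\CC^2$ random map $\R^p\to\R^p$ with bounded one-point densities a.s.\ has no
degenerate zero \cite[Proposition 6.5]{AW}. Hence the restriction of $F$ to any
fixed affine subspace a.s.\ has only non-degenerate critical points, and so
finitely many in each compact set.

\begin{theorem}[Gass and Stecconi {\cite[Theorem 1.2]{GS}}]
\label{thm:GS}
Let $G$ be a Gaussian field on $\R^d$ with $\CC^{p+1}$ paths, whose derivatives
of order at most $p$ form a non-degenerate vector at each point. Then the number
of critical points of $G$ in a compact set has a finite $p$-th moment.
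\end{theorem}

Let $N(A)$ be the number of critical points of $F$ in $A$. By stationarity and
Minkowski's inequality,
\begin{equation}
\label{eq:crit}
\|N(B(i,r))\|_{40}\le cr^d.
\end{equation}

\subsection{Concentration}

Let $G$ be a continuous centred Gaussian field on a unit cube with
$\|G(x)\|_2\le s$ and $\|G(x)-G(y)\|_2\le s|x-y|$. The inequalities of Dudley
and Borell--TIS \cite[Theorems 1.3.3 and 2.1.1]{AT} give
\begin{equation}
\label{eq:sup}
\big\|\sup|G|\big\|_p\le c_ps,\qquad p\ge1.
\end{equation}
In particular, the suprema over $Q_i$ of $F$ and of its first and second
derivatives have moments of all orders.

Let $F^{i,r}$ be obtained from $F$ by replacing the noise outside $B(i,2r)$ with
an independent copy. It has the same law as $F$. For $x\in B(i,r)$ and $\alpha$
of order at most $2$,
\[
\Var\big(\partial^\alpha(F-F^{i,r})(x)\big)
\le2\int_{|y|\ge r}|\partial^\alpha q(y)|^2dy\le cr^{d-2\eta}.
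\]
So \eqref{eq:sup} applies with $s=cr^{-49d}$ to $F-F^{i,r}$ and to its first
derivatives, on each of the $(2r)^d$ unit cubes of $B(i,r)$. Markov's inequality
with $p=14$ gives
\begin{equation}
\label{eq:resample}
\PP\big(\|F-F^{i,r}\|_{B(i,r)}>r^{-46d}\big)\le cr^{-40d}.
\end{equation}

\subsection{Near-critical points}

For $W=\prod_k[a_k,b_k]$ let $T_k=\Z\cup\{a_k,b_k\}$, and for $W=\R^d$ let
$T_k=\Z$. The hyperplanes $\{x_k=t\}$, $t\in T_k$, are called \emph{walls}. Let
\[
\nabla^\circ f(x)=\big(\partial_kf(x)\mathbf 1\{x_k\notin T_k\}\big)_{k\le d}
\]
be the part of the gradient that is tangent to all the walls through $x$. For
compact $A$, define
\[
\rho(A,u;f)=\min_{x\in A}\max\big(|f(x)-u|,|\nabla^\circ f(x)|\big),
\qquad\rho(A,u)=\rho(A,u;F).
\]
The minimum is attained because $|\nabla^\circ f|$ is lower semicontinuous.

\begin{lemma}
\label{lem:small}
There is $r_0<\infty$ such that, for every window, all $u\in\R$, all $\delta>0$
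and all $i,j\in\Z^d$ with $|i-j|\ge r_0$,
\[
\PP\big(\rho(Q_i,u)\le\delta\big)\le c\delta^{9/10},\qquad
\PP\big(\rho(Q_i,u)\le\delta,\ \rho(Q_j,u)\le\delta\big)\le c\delta^{9/5}.
\]
\end{lemma}

\begin{proof}
The vector $J(x)=(F(x),\nabla F(x))$ is non-degenerate, and the covariances
between $J(x)$ and $J(y)$ tend to $0$ as $|x-y|\to\infty$. So, for $r_0$ large,
all subvectors of $(J(x),J(y))$ with $x\in Q_i$ and $y\in Q_j$ have densities
bounded by $c$.

Assume $\delta\le1$ and put $b=\delta^{-1/(10d)}$. By \eqref{eq:sup}, outside an
event of probability at most $c\delta^2$, the first and second derivatives of
$F$ are bounded by $b$ on $Q_i\cup Q_j$. We discard this event.

A \emph{face} of $Q_i$ is a non-empty intersection of $Q_i$ with some walls,
possibly none. There are at most $5^d$ faces. In each face of dimension $p$, fix
a $(\delta/b)$-net with at most $c(b/\delta)^p$ points. Suppose that
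$\rho(Q_i,u)\le\delta$, with the minimum attained at $x$. Take the face cut out
by the walls through $x$, and the point $y$ of its net nearest to $x$. Then
$F(y)-u$ and the $p$ partial derivatives of $F$ at $y$ along the face are all at
most $(d+1)\delta$ in absolute value. For a given face and a given $y$, this has
probability at most $c\delta^{p+1}$. The union bound gives
$cb^d\delta=c\delta^{9/10}$. For two cubes, the union bound over pairs of net
points gives $c(b^d\delta)^2$.
\end{proof}

\section{Topological analysis}
\label{sec:topo}

\subsection{Size of the bounded components}

The next lemma confines the bounded components at all levels of $H$ at once.
Non-constant levels $\ell$ are used only in Section~\ref{ss:pos}.

\begin{lemma}
\label{lem:size}
There are identically distributed random integers $R_i=R_i(F)$, $i\in\Z^d$, with
$\PP(R_i>r)\le c_ar^{-a}$ for all $a>0$, such that the following holds. For
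every continuous $\ell\colon\R^d\to H$, every bounded component of
$\{F\ge\ell\}$ that meets $Q_i$ lies in the interior of $B(i,R_i)$.
\end{lemma}

\begin{proof}
We claim that a bounded component $C$ of $\{F\ge\ell\}$ contains a connected
subset of $F^{-1}(H)$ of the same diameter. If $H=[u'',\infty)$, take $C$
itself. Otherwise $d\ge2$, and we take $\partial U$, where $U$ is the unbounded
component of $\R^d\setminus C$. Indeed, $\partial U\subseteq\partial C$, and
$F=\ell$ on $\partial C$. The diameters agree because $C$ lies in the convex
hull of $\partial U$. Finally, $\R^d$ is unicoherent \cite[\S57]{Kur}: two
closed connected sets that cover it have a connected intersection. Applied to
$\overline U$ and $\R^d\setminus U$, this shows that $\partial U$ is connected.

Let $A_k$ be the event that $F^{-1}(H)$ contains a connected set of diameter at
least $k$ that meets $B(i,k+2)$. Put $R_i=3+\sup\{k\ge1:A_k\text{ occurs}\}$,
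with $\sup\varnothing=0$. If $C$ meets $Q_i$ and $k\le\diam C<k+1$, then
$C\subseteq B(i,k+2)$, and $R_i\ge k+3$ by the claim.

It remains to bound $\PP(A_k)$. As $-F$ has the law of $F$, we may take
$H=[u'',\infty)$. By \eqref{eq:sup}, we have $\|F\|_{B(i,k+2)}\le k$ outside an
event of probability at most $c_ak^{d-a}$. Fix a net of $B(i,k+2)$ with mesh
$(u''-u')/(dk)$ and at most $ck^{2d}$ points. If $\|F\|_{B(i,k+2)}\le k$, each
point of $B(i,k+2)\cap\{F\ge u''\}$ is joined to a net point by a segment in
$\{F\ge u'\}$. On $A_k$, some net point then lies in a component of
$\{F\ge u'\}$ of diameter at least $k$. By \eqref{eq:sub},
$\PP(A_k)\le c_ak^{2d-a}$ for every $a$. Now sum over $k$.
\end{proof}

\subsection{Topological perturbation}
\label{ss:perturb}

\begin{lemma}
\label{lem:flow}
Let $B=B(i,r)$, $f,g\in\CC^2(\R^d)$ and $u,v\in\R$ satisfy
\begin{equation}
\label{eq:margin}
\|(f-u)-(g-v)\|_B<\rho(B,u;f).
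\end{equation}
Then there is an isotopy $\gamma$ such that $\gamma_1$ maps $W$ and every cube
$Q_j$ onto itself, and maps $\{f\ge u\}\cap B$ onto $\{g\ge v\}\cap B$.
\end{lemma}

\begin{proof}
Put $\Delta=(g-v)-(f-u)$, $f_t=f-u+t\Delta$ and
$\theta_k(x)=\operatorname{dist}(x_k,T_k)$. Define
\[
S_t=f_t^2+\sum_{k\le d}\theta_k(\partial_kf_t)^2,\qquad
V_t=-\frac{\Delta}{S_t}\,\big(\theta_k\,\partial_kf_t\big)_{k\le d}.
\]
By \eqref{eq:margin}, $f_t$ and $\nabla^\circ f_t$ have no common zero in $B$
for $t\in[0,1]$. So $S_t>0$ on $B$, and hence on a neighbourhood of $B$ that
does not depend on $t$. After multiplication by a cut-off equal to $1$ on $B$,
the vector field $V_t$ is Lipschitz on $\R^d$, uniformly in $t$. Let $\gamma_t$
be its flow.

The $k$-th coordinate of $V_t$ vanishes where $x_k\in T_k$. By uniqueness of
solutions, no trajectory enters or leaves a wall. Hence $\gamma_t$ maps $W$, $B$
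and each $Q_j$ onto itself. For $x\in B$, the function $y(t)=f_t(\gamma_t(x))$
satisfies
\[
y'(t)=(\Delta+\nabla f_t\cdot V_t)(\gamma_t(x))
=\frac{\Delta}{S_t}(\gamma_t(x))\,y(t)^2.
\]
So $y$ vanishes either identically or nowhere, and $y(0)\ge0$ if and only if
$y(1)\ge0$.
\end{proof}

Say that a bounded set \emph{belongs to} $i$ if $i$ is the lexicographically
first index such that the set meets $Q_i$. For a Morse function $f$, let
$X_i(u;f)$ be the sum of $\beta(C)$ over the bounded components $C$ of
$\{f\ge u\}$ that lie in the interior of $W$ and belong to $i$. It is defined
when these components are regular domains. Write $X_i(u)=X_i(u;F)$. For $W=W_n$
we have
\[
\beta_n(u)=\sum_{i\in\Lambda_n}X_i(u),\qquad
\Lambda_n=\{i:Q_i\cap W_n\ne\varnothing\},\qquad\#\Lambda_n\sim n.
\]

Under \eqref{eq:margin}, $u$ and $v$ are regular values of $f$ and $g$ in $B$.
The components of $\{f\ge u\}$ in the interior of $B$ are the components of
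$\{f\ge u\}\cap B$ that miss $\partial B$, and likewise for $g$. The map
$\gamma_1$ is a bijection between these two families. It preserves the value of
$\beta$, the index to which a component belongs, and inclusion in the interior
of $W$. This proves the following stability property.
\begin{itemize}
\item[(S)] \emph{Suppose that \eqref{eq:margin} holds, and that all bounded
components of $\{f\ge u\}$ and of $\{g\ge v\}$ that meet $Q_i$ lie in the
interior of $B(i,r)$. Then $X_i(u;f)=X_i(v;g)$.}
\end{itemize}

The bijection also justifies our definitions. It shows that the sums over
components inside $B$ are locally constant in $(f,u)$ wherever $\rho(B,u;f)>0$,
and in particular measurable. Take $B\supseteq W_n$. Almost surely
$\nabla^\circ F$ has finitely many zeros in $B$, since each is a critical point
of $F$ or of its restriction to an intersection of walls. So $\rho(B,u)=0$ for
only finitely many $u$, and $\beta_n$ is locally constant elsewhere. By
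Lemma~\ref{lem:small}, a fixed level is a.s.\ not exceptional for any $B$.

\subsection{The two estimates}

For $u\in H$, Definition~\ref{def:beta} and Lemma~\ref{lem:size} give
$|X_i(u)|\le M_i:=\kappa N(B(i,R_i))$. By H\"older's inequality and
\eqref{eq:crit},
\begin{equation}
\label{eq:env}
\|M_i\|_{20}\le\kappa\sum_{r\ge1}\|N(B(i,r))\|_{40}\,\PP(R_i=r)^{1/40}\le c.
\end{equation}
For $k\ge1$, let $\E_{i,k}$ be the conditional expectation given the noise in
$B(i,2^k)$, and let $\E_{i,0}=\E$.

\begin{proposition}
\label{prop:key}
For every window, all $i\in\Z^d$, $u,v\in H$ and $k\ge0$,
\begin{align}
\|X_i(u)-X_i(v)\|_2&\le c|u-v|^{1/4},\label{eq:holder}\\
\|X_i(u)-\E_{i,k}X_i(u)\|_{10}&\le c\,4^{-dk}.\label{eq:local}
\end{align}
\end{proposition}

\begin{proof}
Let $G$ be a field with the law of $F$, coupled with $F$ in any way. By (S) and
Lemmas~\ref{lem:small} and~\ref{lem:size}, for all $r\ge1$ and $\delta>0$,
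\begin{multline}
\label{eq:couple}
\PP\big(X_i(u;F)\ne X_i(v;G)\big)\\
\le2\PP(R_0>r)+cr^d\delta^{9/10}
+\PP\big(\|(F-u)-(G-v)\|_{B(i,r)}>\delta\big).
\end{multline}
Call the left-hand side $\varepsilon$. By \eqref{eq:env} and H\"older's
inequality, the difference $X_i(u;F)-X_i(v;G)$ has $L^2$ norm at most
$c\varepsilon^{9/20}$ and $L^{10}$ norm at most $c\varepsilon^{1/20}$.

For \eqref{eq:holder} we may assume that $0<|u-v|\le1$. Take $G=F$,
$\delta=|u-v|$ and $r=\lceil\delta^{-1/(5d)}\rceil$. The last term of
\eqref{eq:couple} vanishes, so $\varepsilon\le c\delta^{7/10}$ and
$\varepsilon^{9/20}\le c\delta^{1/4}$.

For \eqref{eq:local} we may assume that $k\ge1$. Take $v=u$, $r=2^{k-1}$,
$G=F^{i,r}$ and $\delta=r^{-46d}$. By \eqref{eq:resample},
$\varepsilon\le cr^{-40d}$, so $\|X_i(u;F)-X_i(u;G)\|_{10}\le c4^{-dk}$. Since
$\E(X_i(u;G)\mid\W)=\E_{i,k}X_i(u)$, Jensen's inequality finishes the proof.
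\end{proof}

\section{Proof of the multivariate CLT, Theorem~\ref{thm:clt}}
\label{sec:clt}

\subsection{A moment inequality}

For a family $Y=(Y_i)$ of random variables in $L^{10}$, write
\[
S_n(Y)=n^{-1/2}\sum_{i\in\Lambda_n}(Y_i-\E Y_i).
\]

\begin{lemma}
\label{lem:mom}
Suppose that $\|Y_i-\E_{i,k}Y_i\|_{10}\le L4^{-dk}$ for all $i\in\Lambda_n$ and
$k\ge0$. Let $s^2=n^{-1}\sum_{i\in\Lambda_n}\|Y_i\|_2^2$. Then
\[
\|S_n(Y)\|_{10}\le c_L\big(s^{1/2}+n^{-2/5}\big).
\]
\end{lemma}

\begin{proof}
Rosenthal's inequality \cite{Ros} states that independent centred variables
$D_j$ satisfy
\[
\Big\|\sum_jD_j\Big\|_{10}\le c\Big(\sum_j\|D_j\|_2^2\Big)^{1/2}
+c\Big(\sum_j\|D_j\|_{10}^{10}\Big)^{1/10}.
\]
Write $Y_i-\E Y_i=\sum_{k\ge1}D_{i,k}$, where
$D_{i,k}=\E_{i,k}Y_i-\E_{i,k-1}Y_i$. Then $\|D_{i,k}\|_{10}\le c_L4^{-dk}$.
Also $\|D_{i,k}\|_2\le\|Y_i\|_2$, because $\E_{i,k}-\E_{i,k-1}$ is an orthogonal
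projection. Hence
\[
\sum_{i\in\Lambda_n}\|D_{i,k}\|_2^2\le n\min\big(s^2,c_L16^{-dk}\big)
\le c_L\,ns\,4^{-dk}.
\]
Split $\Lambda_n$ into its $2^{d(k+1)}$ residue classes modulo $2^{k+1}$. Within
a class, the boxes $B(i,2^k)$ have disjoint interiors, so the $D_{i,k}$ are
independent. Apply Rosenthal's inequality to each class and add up, using
Cauchy--Schwarz for the first terms:
\[
\Big\|\sum_{i\in\Lambda_n}D_{i,k}\Big\|_{10}
\le c_L2^{dk/2}\big(ns4^{-dk}\big)^{1/2}+c_L2^{dk}n^{1/10}4^{-dk}.
\]
This is at most $c_L2^{-dk/2}(n^{1/2}s^{1/2}+n^{1/10})$. Now sum over $k$.
\end{proof}

\subsection{Asymptotic normality}

Fix $a_1,\dots,a_K\in\R$. Let $Y_i^n$ and $Y_i$ denote $\sum_la_lX_i(u_l)$ for
the windows $W_n$ and $\R^d$, respectively. Thus
$S_n(Y^n)=\sum_la_l\tb_n(u_l)$, and $(Y_i)_{i\in\Z^d}$ is stationary.

We have $Y_i^n=Y_i$ when $B(i,R_i)\subseteq W_n$, so by \eqref{eq:env}
\[
\|Y_i^n-Y_i\|_2\le c\,\PP\big(B(i,R_i)\not\subseteq W_n\big)^{9/20}.
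\]
Only $o(n)$ sites lie within a given distance of $\partial W_n$. Therefore
$n^{-1}\sum_{i\in\Lambda_n}\|Y_i^n-Y_i\|_2^2\to0$. In particular $\mu(u)$ exists
and equals $\E X_0(u)$ for the window $\R^d$. By \eqref{eq:local} and
Lemma~\ref{lem:mom}, we also get
\begin{equation}
\label{eq:bdry}
\|S_n(Y^n)-S_n(Y)\|_2\to0.
\end{equation}

Next put $Y_i^{(k)}=\E_{i,k}Y_i$. For fixed $i$, the operators $\E_{i,k}$ are
commuting contractions. So $Y-Y^{(k)}$ satisfies the hypothesis of
Lemma~\ref{lem:mom} with $L$ independent of $k$, and with $s\le c4^{-dk}$.
Together with \eqref{eq:bdry}, this gives
\begin{equation}
\label{eq:approx}
\limsup_{n\to\infty}\|S_n(Y^n)-S_n(Y^{(k)})\|_2\le c2^{-dk}.
\end{equation}
The field $Y^{(k)}$ is stationary, with a finite range of dependence and a
finite third moment. By the CLT for such fields (see, e.g.,
\cite[Theorem 2.6]{CS}), $\|S_n(Y^{(k)})\|_2\to\sigma_k$ and
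$S_n(Y^{(k)})\Rightarrow\mathcal N(0,\sigma_k^2)$, where
$\sigma_k^2=\sum_i\Cov(Y_0^{(k)},Y_i^{(k)})\ge0$. Letting $k\to\infty$ in
\eqref{eq:approx}, we see that $\sigma_k$ and $\|S_n(Y^n)\|_2$ converge to a
common limit $\sigma$, and that $S_n(Y^n)\Rightarrow\mathcal N(0,\sigma^2)$. The
Cram\'er--Wold device and polarisation give all of Theorem~\ref{thm:clt} except
its last assertion. \qed

\subsection{Positivity of the variance}
\label{ss:pos}

This subsection is not used in the proof of the FCLT. Let $\int q\ne0$ and
$u\in I$, and suppose that $\Var\tb_n(u)\to0$. We show that $\mu(u)=0$.

Take the window $\R^d$, so that $\|S_n(X(u))\|_2\to0$ by \eqref{eq:bdry}. The
function $\mu(v)=\E X_0(v)$ is bounded and continuous on $H$, by \eqref{eq:env}
and \eqref{eq:holder}. Since $F=v$ on the boundary of a component of
$\{F\ge v\}$, we have $X_0(v)=0$ once $|v|>\sup_{B(0,R_0)}|F|$. By dominated
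convergence, $\mu(v)\to0$ as $|v|\to\infty$ in $H$.

Let $\varphi\not\equiv0$ be a $\CC^\infty$ function supported in $B(0,1)$, with
$\varphi\ge0$ if $H=[u'',\infty)$ and $\varphi\le0$ otherwise. It suffices to
prove that
\begin{equation}
\label{eq:flat}
\int_{\R^d}\big(\mu(u+\varphi(x))-\mu(u)\big)\,dx=0.
\end{equation}
Indeed, replacing $\varphi$ by $t\varphi$ and letting $t\to\infty$ then gives
$\mu(u)\Vol(\{\varphi\ne0\})=0$.

\smallskip
\noindent\textbf{A slowly varying shift.}
For $m\ge1$, let $h=-\varphi(\cdot/m)/\int q$ and $w=q\star h$. The derivatives
of $w$ of order at most $4$ are bounded uniformly in $m$. The decay of $q$ gives
\begin{align*}
|w(x)+\varphi(x/m)|+|\nabla w(x)|&\le c/m&&\text{for all }x,\\
|w(x)|+|\nabla w(x)|&\le c|x|^{d-\eta}&&\text{for }|x|\ge2m.
\end{align*}
For large $m$ the function $u-w$ takes values in $H$, so Lemma~\ref{lem:size}
applies to $\{F+w\ge u\}=\{F\ge u-w\}$. By the Cameron--Martin theorem the laws
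of $F+w$ and $F$ are equivalent, so $X_i(u;F+w)$ is a.s.\ defined.

We use the following bound \cite[Theorem 1.6]{BMM}, valid for stationary
$\CC^4$ Gaussian fields whose spectral measure has an open set in its support.
The number of critical points of $F+w$ in $B(i,r)$ has $L^3$ norm at most
$cr^d$, where $c$ depends only on the law of $F$ and on a bound for the $\CC^4$
norm of $w$. As in \eqref{eq:env}, it follows that $\|X_i(u;F+w)\|_2\le c$.

Now compare $F+w$ at level $u$ with $F$ at level $u+\varphi(i/m)$. The proof of
\eqref{eq:couple} and Cauchy--Schwarz give
\[
e_i:=\big|\E X_i(u;F+w)-\mu(u+\varphi(i/m))\big|
\le c\big(\PP(R_0>r)+r^d\delta^{9/10}\big)^{1/2}
\]
whenever $\delta\ge\|w+\varphi(i/m)\|_{B(i,r)}$. We can always take
$\delta=cr/m$. Letting $m\to\infty$ and then $r\to\infty$ shows that
$\sup_ie_i\to0$. For $|i|>4m$ we can take $r=\lfloor|i|/2\rfloor$ and
$\delta=c|i|^{d-\eta}$, which gives $e_i\le c|i|^{-2d}$. Hence
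$\sum_ie_i=o(m^d)$. So $g_m(i)=\E X_i(u;F+w)-\mu(u)$ is summable over $\Z^d$
and, by convergence of Riemann sums, $m^{-d}\sum_ig_m(i)$ tends to the integral
in \eqref{eq:flat}.

\smallskip
\noindent\textbf{The sum vanishes.}
Fix a large $m$, and for $j\in\Z^d$ let
\[
\Phi_j=\exp\Big(\int h(x-j)\,\W(dx)-\frac12\int h^2\Big).
\]
By the Cameron--Martin formula and stationarity,
$\Cov(X_i(u),\Phi_j)=g_m(i-j)$. Therefore
\[
\sum_{i\in\Z^d}g_m(i)=\lim_{n\to\infty}\frac1n\sum_{i,j\in\Lambda_n}g_m(i-j)
=\lim_{n\to\infty}\Cov\big(S_n(X(u)),S_n(\Phi)\big).
\]
The field $\Phi$ is stationary and square integrable, with a finite range of
dependence, so $\|S_n(\Phi)\|_2$ is bounded in $n$. As $\|S_n(X(u))\|_2\to0$,
the limit is $0$. This proves \eqref{eq:flat}. \qed

\section{Proof of the FCLT, Theorem~\ref{thm:fclt}}
\label{sec:fclt}

By \eqref{eq:holder}, $\E\beta_n$ is continuous on $I$, so $\tb_n$ is
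c\`adl\`ag. Let $\lambda$ be the length of $I$, and let $\omega_{n,k}$ be the
supremum of $|\tb_n(u)-\tb_n(v)|$ over $u,v\in I$ with $|u-v|\le2^{-k}\lambda$.
We show that
\begin{equation}
\label{eq:tight}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP(\omega_{n,k}>\varepsilon)=0
\qquad\text{for all }\varepsilon>0.
\end{equation}
When the finite-dimensional distributions converge, \eqref{eq:tight} implies
convergence in the Skorokhod topology to a process with continuous paths
\cite[Theorems 15.1 and 15.5]{Bil}. So \eqref{eq:tight} and
Theorem~\ref{thm:clt} give Theorem~\ref{thm:fclt}.

Let $I_l$ be the set of $2^l+1$ points that divide $I$ into $2^l$ equal parts,
and let $\pi_lu$ be the largest point of $I_l$ not exceeding $u$. Define $k_n$
by $n^3\le2^{k_n}<2n^3$. Let $\xi_l$ be the maximum of $|\tb_n(u)-\tb_n(v)|$
over neighbouring points $u,v$ of $I_l$, and let
\[
\zeta_n=\sup_{u\in I}|\tb_n(u)-\tb_n(\pi_{k_n}u)|.
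\]
The points $\pi_lu$ and $\pi_{l-1}u$ are equal or neighbours in $I_l$. If
$|u-v|\le2^{-k}\lambda$, then $\pi_ku$ and $\pi_kv$ are equal or neighbours in
$I_k$. Hence, for $k\le k_n$,
\begin{equation}
\label{eq:chain}
\omega_{n,k}\le2\sum_{l=k}^{k_n}\xi_l+2\zeta_n.
\end{equation}

\subsection{Increments on the grid}

Apply Lemma~\ref{lem:mom} to $Y_i=X_i(u)-X_i(v)$, with the window $W_n$. By
Proposition~\ref{prop:key},
\[
\|\tb_n(u)-\tb_n(v)\|_{10}\le c\big(|u-v|^{1/8}+n^{-2/5}\big).
\]
For $l\le k_n$ we have $n^{-2/5}\le n^{-3/8}\le c2^{-l/8}$. Since $\xi_l$ is a
maximum of $2^l$ increments, $\|\xi_l\|_{10}\le c2^{l/10}2^{-l/8}=c2^{-l/40}$.
So the sum in \eqref{eq:chain} has $L^{10}$ norm at most $c2^{-k/40}$, uniformly
in $n$.

\subsection{Increments between grid points}

It remains to show that $\zeta_n\to0$ in probability. Put
$\delta=2^{-k_n}\lambda\le cn^{-3}$ and $r=\lceil n^{1/(10d)}\rceil$. The set
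$\bigcup_{i\in\Lambda_n}B(i,r)$ consists of at most $cn$ unit cubes $Q_j$. Call
such a cube \emph{$v$-critical} if $\rho(Q_j,v)\le\delta$. Let $\Omega_n$ be the
event that
\begin{enumerate}
\item $R_i\le r$ and $M_i\le n^{1/10}$ for all $i\in\Lambda_n$, and
\item for no $v\in I_{k_n}$ are there two $v$-critical cubes $Q_j,Q_{j'}$ with
$|j-j'|\ge r_0$.
\end{enumerate}
By Lemma~\ref{lem:size} and \eqref{eq:env}, the first condition fails with
probability at most $cn\cdot n^{-2}$. By Lemma~\ref{lem:small}, the second fails
with probability at most $cn^3\cdot n^2\cdot\delta^{9/5}\le cn^{-2/5}$. So
$\PP(\Omega_n)\to1$.

Suppose that $\Omega_n$ occurs. Let $u\in I$ be a non-exceptional level and let
$v=\pi_{k_n}u$, so that $|u-v|\le\delta$. By (S) with $f=g=F$, we have
$X_i(u)=X_i(v)$ unless $B(i,r)$ contains a $v$-critical cube. By the second
condition, this leaves at most $cr^d\le cn^{1/10}$ indices $i$. By the first,
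each of them contributes at most $2n^{1/10}$. Hence
\[
|\beta_n(u)-\beta_n(v)|\le cn^{1/5},
\]
and by right-continuity this extends to every $u\in I$. Moreover,
$|\E\beta_n(u)-\E\beta_n(v)|\le cn\delta^{1/4}\le cn^{1/4}$ by
\eqref{eq:holder}. Thus $\zeta_n\le cn^{-1/4}$ a.s.\ on $\Omega_n$. In view of
\eqref{eq:chain}, this proves \eqref{eq:tight} and Theorem~\ref{thm:fclt}. \qed

\end{document}
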